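\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\va}{{\vec a}}
\newcommand{\vp}{{\vec p}}
\newcommand{\na}[1]{|#1|_{\va}}
\newcommand{\vh}{{H_{\va}^{\vp}(\rn)}}
\newcommand{\vah}{{H_{\va}^{\vp,r,s}(\rn)}}
\newcommand{\at}{{\mathfrak a}}
\newcommand{\ls}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Atomic and Littlewood--Paley
Characterizations of Anisotropic Mixed-Norm Hardy Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
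Primary 42B35; Secondary 42B30, 42B25.
\endgraf {\it Key words and phrases.} mixed-norm Hardy space, anisotropic
dilation, atom, reproducing formula, Littlewood--Paley function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.8cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\va\in[1,\infty)^n$ and $\vp\in(0,\infty)^n$. Huang, Liu, Yang and Yuan
described the anisotropic mixed-norm Hardy space $\vh$ in terms of atoms and of
square functions. This article gives a short proof of these results for the
full range of parameters. The atoms are written down explicitly, by inserting
products of hat functions into a reproducing formula, and their $L^\infty$
bound follows from one identity. The argument uses no Calder\'on--Zygmund
decomposition, covering lemma, polynomial projection or dense subspace. The
converse inclusion needs only duality and the scalar maximal theorem. The same
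construction then gives the characterizations by the Lusin area function, the
$g$-function and the $g_\lambda^*$-function.}
\end{minipage}
\end{center}

\section{Introduction}

Atomic decompositions have been a basic tool in the theory of Hardy spaces
since the work of Coifman \cite{Co} and Latter \cite{La}. The anisotropic
Hardy space $\vh$, modelled on the mixed-norm Lebesgue space of Benedek and
Panzone \cite{BP}, was defined by Cleanthous et al.\ \cite{CGN} through a grand
maximal function. Huang et al.\ \cite[Theorem 3.15]{HLYY} proved that it
coincides with an atomic space. They deduced its Littlewood--Paley
characterizations \cite[Theorems 4.1--4.3]{HLYY}, and thereby settled a
conjecture of Hart et al.\ \cite{HTW}.

Two routes lead from a maximal function to bounded atoms. The first is taken in
\cite{HLYY} and in the more general theories \cite{HLYY2,SHYY}. One constructs
a Calder\'on--Zygmund decomposition at each height, proves that a class of
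functions is dense, and restores the moments by polynomial projections. The
second goes back to Calder\'on \cite{Ca}; see also Wilson \cite{Wi}. One cuts a
reproducing formula along the tents over the level sets and telescopes in the
scale. The work then lies in dividing a tent into pieces that remain bounded.
Dekel et al.\ \cite{DKKP}, whose proof for the classical space $H^p(\rn)$ is
the closest to the one below, order the balls of a Whitney cover by size,
reassign the overlaps of the cones over them, and estimate the pieces case by
case. Song and Yan \cite{SY} use slanted cylinders over Whitney cubes and study
how a vertical line passes their faces.

We take the second route, but divide a tent by a \emph{Lipschitz} partition of
unity, given by the formula \eqref{eta}. A Lipschitz factor can be taken out of
a convolution at the cost of a geometric series. Thus the geometric analysis is
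replaced by the single identity \eqref{freeze}. The formula also shows that the
supporting balls have bounded overlap, so the coefficients are controlled
pointwise by the maximal function. For the converse, one estimate
(Lemma~\ref{sum}) handles the local parts and the tails of the atoms together.
It reaches the endpoint summation exponent stated in \cite{HLYY}, where a
direct duality argument breaks down (Remark~\ref{endpoint}).

The plan is as follows. Section~\ref{s2} contains the definitions and the three
classical facts that we quote. No lemma of \cite{HLYY} is used, and neither is
the equivalence of different maximal functions from \cite{CGN}.

Section~\ref{s3} proves the atomic characterization. The differences of tents
and the telescoping are Calder\'on's, and the reproducing formula is that of
\cite{DKKP}. Partitions of unity in the space variable occur in Russ's
decomposition of tent spaces \cite{Ru}, where their regularity plays no role.
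The use of duality to sum atoms follows Sawano \cite{Sa} and \cite{HLYY}, and
inequalities related to Lemma~\ref{sum} are found in \cite{GK,CMN}. What we
believe to be new is the explicit construction with its $L^\infty$ estimate,
and the short proof of Lemma~\ref{sum}.

Section~\ref{s4}, which is not needed for Section~\ref{s3}, applies the same
construction to square functions, in the spirit of Coifman et al.\ \cite{CMS}.
It requires one more ingredient, a mean value inequality of Str\"omberg and
Torchinsky \cite{ST}, Rychkov \cite{Ry} and Ullrich \cite{Ul}, whose proof we
include. The applications in \cite[Sections 5 and 6]{HLYY} are not discussed.

We close with some notation. We write $U\ls V$ if $U\le CV$ with $C$ depending
only on the fixed parameters and auxiliary functions, and $U\sim V$ if
$U\ls V\ls U$. The indicator of $E$ is $\chi_E$, the exponent conjugate to $r$
is $r'$, and $\zz_+:=\{0,1,\ldots\}$. Operations on vectors of exponents act on
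each entry. A function $h$ \emph{has $s$ vanishing moments} if
$\int h(x)x^\alpha\,dx=0$ for all $|\alpha|\le s$.

\section{Preliminaries}\label{s2}

Fix $\va\in[1,\infty)^n$ and $\vp\in(0,\infty)^n$. Let $a_-$ and $a_+$ be the
least and the greatest entry of $\va$, let $\widetilde p_-$ and $p_+$ be those
of $\vp$, and put
$$\nu:=\sum_{i=1}^na_i,\qquad \sigma:=\sum_{i=1}^n\frac{a_i}{p_i},\qquad
q:=\min\{1,\widetilde p_-\}.$$
(In \cite{HLYY}, $q$ is called $p_-$.) Let
$t^{\va}x:=(t^{a_1}x_1,\ldots,t^{a_n}x_n)$. For $x\ne0$, let $\na x$ be the
number $t>0$ with $|t^{-\va}x|=1$, and let $\na0:=0$. This function satisfies
the triangle inequality, $\na{t^{\va}x}=t\na x$, and
$$\max_i|x_i|^{1/a_i}\le\na x\le\sum_i|x_i|^{1/a_i}.$$
A \emph{ball} is an ellipsoid $B=B(z,\rho):=\{x:\na{x-z}<\rho\}$, and
$tB:=B(z,t\rho)$. The space $L^{\vp}(\rn)$ has the quasi-norm
$$\|h\|_{\vp}:=\Big(\int_{\mathbb R}\cdots\Big(\int_{\mathbb R}|h(x)|^{p_1}\,dx_1
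\Big)^{p_2/p_1}\cdots dx_n\Big)^{1/p_n}.$$
By scaling, $|B(z,\rho)|\sim\rho^\nu$ and
$\|\chi_{B(z,\rho)}\|_{\vp}\sim\rho^\sigma$. Consequently,
\begin{equation}\label{sup}
\text{if }|u(y)|\le G(x)\text{ whenever }\na{x-y}<2^j,\quad\text{then}\quad
\|u\|_{L^\infty}\ls2^{-j\sigma}\|G\|_{\vp}.
\end{equation}

Let $M$ be the uncentered Hardy--Littlewood maximal operator over balls.
Summation over annuli gives, for $L>\nu$,
\begin{equation}\label{hl}
t^{-\nu}\int_\rn|h(y)|(1+\na{x-y}/t)^{-L}\,dy\ls Mh(x).
\end{equation}
We quote the following facts, in which $\vec v\in(1,\infty)^n$ and
$r\in(1,\infty)$. For a function $\varphi$, we write
$\varphi^{(t)}:=t^{-\nu}\varphi(t^{-\va}\cdot)$ for $t>0$ and
$\varphi_j:=\varphi^{(2^j)}$ for $j\in\zz$.
\begin{enumerate}
\item[(F1)] \emph{Duality} \cite{BP}:
$\|h\|_{\vec v}=\sup\{\int|h|w:\ w\ge0,\ \|w\|_{\vec v'}\le1\}$.
\item[(F2)] \emph{The maximal theorem}:
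$\|(\sum_j(Mh_j)^r)^{1/r}\|_{\vec v}\ls\|(\sum_j|h_j|^r)^{1/r}\|_{\vec v}$.
This is Bagby's theorem \cite{Ba}, applied in each variable in turn; see also
\cite{JS}.
\item[(F3)] \emph{The classical Littlewood--Paley inequality}: if
$\varphi\in\cs(\rn)$ and $\int\varphi=0$, then
$\|(\sum_j|h*\varphi_j|^2)^{1/2}\|_{L^r}\ls\|h\|_{L^r}$. This is Plancherel's
theorem combined with vector-valued singular integral theory; see
\cite{Ri} and \cite[Chapter 7]{FS}.
\end{enumerate}
Section~\ref{s3} uses only (F1) and the case of a single function in (F2).

\begin{definition}
Fix an integer $N>\nu/q+a_-$. Let
$\langle x\rangle:=|(1,x)|_{(1,\va)}\sim1+\na x$, and let $\cs_N$ consist of the
$\varphi\in\cs(\rn)$ with $|\partial^\alpha\varphi(x)|\le\langle x\rangle^{-N}$
for all $x$ and all $|\alpha|\le N$. For $f\in\cs'(\rn)$, put
$$M_Nf(x):=\sup\big\{|f*\varphi^{(t)}(y)|:\ \varphi\in\cs_N,\ t>0,\
\na{x-y}<t\big\}.$$
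The space $\vh$ consists of all $f$ for which
$\|f\|_{\vh}:=\|M_Nf\|_{\vp}$ is finite.
\end{definition}

The condition on $N$ in \cite{HLYY}, namely
$N>\nu\frac{a_+}{a_-}(\frac1q+1)+\nu+2a_+$, implies ours. Translating the test
function shows that, for each $\varphi\in\cs(\rn)$ and $c>0$,
\begin{equation}\label{aperture}
|f*\varphi_j(y)|\le C_{\varphi,c}\,M_Nf(x)\quad\text{whenever}\quad
\na{x-y}<c2^j.
\end{equation}

\section{Atomic characterizations of $\vh$}\label{s3}

Throughout this section, $s$ is an integer with
$s\ge s_0:=\lfloor\frac{\nu}{a_-}(\frac1q-1)\rfloor$. This is the range of $s$
in \cite{HLYY}.

\begin{definition}
Let $r\in(1,\infty]$. A \emph{$(\vp,r,s)$-atom} on a ball $B$ is a function
$\at$ that is supported in $B$, has $s$ vanishing moments, and satisfies
$\|\at\|_{L^r}\le|B|^{1/r}/\|\chi_B\|_{\vp}$. The space $\vah$ consists of the
sums $f=\sum_i\lambda_i\at_i$, convergent in $\cs'(\rn)$, of multiples of atoms
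$\at_i$ on balls $B_i$, for which
$$\|f\|_{\vah}:=\inf\Big\|\Big(\sum_i\Big[\frac{|\lambda_i|\chi_{B_i}}
{\|\chi_{B_i}\|_{\vp}}\Big]^q\Big)^{1/q}\Big\|_{\vp}<\infty.$$
The infimum runs over all such representations of $f$.
\end{definition}

We first construct the atoms. Put $A:=8(n+1)$ and fix an integer
$\ell\ge\max\{s,\sigma\}$. Suppose that $\psi\in C_c^\infty(B(0,1))$ has $\ell$
vanishing moments, that $u_j$, $j\in\zz$, are continuous functions, and that
$G:\rn\to[0,\infty]$ belongs to $L^{\vp}(\rn)$. Assume that
\begin{equation}\label{data}
f=\sum_{j\in\zz}\psi_j*u_j\ \text{ in }\cs'(\rn),\qquad
|u_j(y)|\le G(x)\ \text{ whenever }\na{x-y}<A2^{j+1}.
\end{equation}
For $k,j\in\zz$, define
$$d_k(y):=A^{-1}\inf\{\na{x-y}:G(x)\le2^k\},\qquad
E_{k,j}:=\{y:\ d_{k+1}(y)<2^j\le d_k(y)\}.$$
The function $d_k$ is finite because $G\in L^{\vp}(\rn)$. Moreover,
$d_{k+1}\le d_k$ and $|d_k(x)-d_k(y)|\le\na{x-y}/A$.

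The integer translates of the hat function $\Lambda(t):=\max\{1-|t|,0\}$ sum to
$1$. For $I=(k,m,l)\in\zz\times\zz\times\zz^n$, put
\begin{equation}\label{eta}
\eta_I(y):=\Lambda\big(\log_2d_k(y)-m\big)\prod_{i=1}^n
\Lambda\big(2^{-ma_i}y_i-l_i\big),
\end{equation}
with $\Lambda(-\infty):=0$, and discard the indices for which $\eta_I\equiv0$.
Then $\sum_{m,l}\eta_{(k,m,l)}=\chi_{\{d_k>0\}}$. Finally, for $J\in\zz_+$, let
$$\theta_{I,j}:=\eta_I\chi_{E_{k,j}},\qquad
b_{I,J}:=\sum_{j\ge-J}\psi_j*(\theta_{I,j}u_j),\qquad
B_I:=B\big(2^{m\va}l,(n+2)2^m\big).$$
If $\eta_I(y)\ne0$, then
\begin{equation}\label{where}
2^{m-1}<d_k(y)<2^{m+1}\quad\text{and}\quad\na{y-2^{m\va}l}<n2^m.
\end{equation}
In particular, $\theta_{I,j}=0$ for $j>m$. Thus $b_{I,J}$ is a finite sum. It
has $s$ vanishing moments, and it is supported in the closed ball of radius
$(n+1)2^m$ concentric with $B_I$.

\begin{lemma}\label{cut}
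Assume \eqref{data}, and let $r\in(1,\infty]$. If
$\|b_{I,J}\|_{L^r}\le C_02^k|B_I|^{1/r}$ for all $I=(k,m,l)$ and $J$, then
$f\in\vah$ and $\|f\|_{\vah}\ls C_0\|G\|_{\vp}$.
\end{lemma}

\begin{proof}
Suppose that $u_j(y)\ne0$. Then $d_k(y)\ge2^j$ when $2^k<|u_j(y)|$, by
\eqref{data}. Also $d_k(y)<2^j$ for large $k$, since $G$ is finite almost
everywhere. Hence $y$ lies in exactly one $E_{k,j}$, and
$\sum_I\theta_{I,j}(y)=1$.

Let $h\in\cs(\rn)$ and $\check\psi:=\psi(-\cdot)$. Taylor's formula gives
$\|\check\psi_j*h\|_{L^1}\le C_h\min\{1,2^{j(\ell+1)}\}$. Since
$0<\sigma<\ell+1$, \eqref{sup} yields
$$\sum_I\sum_j\int\theta_{I,j}|u_j|\,|\check\psi_j*h|
\le\sum_j\|u_j\|_{L^\infty}\|\check\psi_j*h\|_{L^1}<\infty.$$
By Fubini's theorem, $b_I:=\lim_{J\to\infty}b_{I,J}$ exists in $\cs'(\rn)$, and
$f=\sum_Ib_I$ in any order. By weak-$*$ compactness in $L^r$, the limit $b_I$
inherits the size, the support and the moments of the $b_{I,J}$. So it is an
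atom on $B_I$ multiplied by $\lambda_I:=C_02^k\|\chi_{B_I}\|_{\vp}$.

Let $x\in B_I$. By \eqref{where}, $x$ is within $(2n+2)2^m=A2^{m-2}$ of a point
$y$ with $2^{m-1}<d_k(y)<2^{m+1}$. Hence $2^{m-2}<d_k(x)<2^{m+2}$, and in
particular $G(x)>2^k$. For given $x$ and $k$, this leaves at most four values
of $m$, and boundedly many $l$ for each of them. Therefore
$$\sum_I2^{kq}\chi_{B_I}(x)\ls\sum_{k:\,2^k<G(x)}2^{kq}\ls G(x)^q.\qedhere$$
\end{proof}

\begin{lemma}\label{size}
Assume \eqref{data}. Suppose that $\psi_j*u_j=P_j-P_{j+1}$, where the functions
$P_j$ satisfy the same bound as the $u_j$ in \eqref{data}. Then
$\|b_{I,J}\|_{L^\infty}\ls2^k$.
\end{lemma}

\begin{proof}
By the definition of $d_{k+1}$,
\begin{equation}\label{good}
|u_j(y)|\le2^{k+1}\quad\text{and}\quad|P_j(y)|\le2^{k+1}\quad\text{if}\quad
d_{k+1}(y)<2^{j+1}.
\end{equation}
Fix $x$ and freeze the cutoff at $x$:
\begin{equation}\label{freeze}
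b_{I,J}(x)=\sum_{j=-J}^m\theta_{I,j}(x)[P_j(x)-P_{j+1}(x)]
+\sum_{j=-J}^m\int\psi_j(x-y)[\theta_{I,j}(y)-\theta_{I,j}(x)]u_j(y)\,dy.
\end{equation}
The integers $j\in[-J,m]$ with $x\in E_{k,j}$ are consecutive. If there are
any, say $j_0,\ldots,j_1$, then the first sum equals
$\eta_I(x)[P_{j_0}(x)-P_{j_1+1}(x)]$. Its modulus is at most $2^{k+2}$, by
\eqref{good}.

In the second sum, $\na{x-y}<2^j$, so $d_k$ and $d_{k+1}$ change by less than
$2^{j-4}$ between $x$ and $y$. The integrand vanishes unless $x$ or $y$ lies in
$E_{k,j}$, and then $|u_j(y)|\le2^{k+1}$ by \eqref{good}. Each factor in
\eqref{eta} changes by $O(2^{j-m})$, so $|\eta_I(y)-\eta_I(x)|\ls2^{j-m}$.
Also $\chi_{E_{k,j}}(y)=\chi_{E_{k,j}}(x)$, unless $d_k(x)$ or $d_{k+1}(x)$ is
within $2^{j-4}$ of $2^j$, which happens for at most two values of $j$. The
second sum is thus bounded by a multiple of $2^k(2+\sum_{j\le m}2^{j-m})$.
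\end{proof}

The next two lemmas serve the converse inclusion. Put
$\gamma:=\nu+(s_0+1)a_-$, so that $\nu/q<\gamma\le\nu/q+a_-<N$, and let
$r\in(\max\{p_+,1\},\infty)$. A measurable function $h\ge0$ is \emph{adapted}
to $B=B(z,\rho)$ if
$$\|h\|_{L^r}\le|B|^{1/r}\qquad\text{and}\qquad
h(x)\le(\rho/\na{x-z})^\gamma\quad\text{for }x\notin2B.$$

\begin{lemma}\label{sum}
If $h_i$ is adapted to $B_i$ and $c_i\ge0$ for each $i$, then
$$\Big\|\sum_ic_ih_i\Big\|_{\vp}\ls
\Big\|\Big(\sum_ic_i^q\chi_{B_i}\Big)^{1/q}\Big\|_{\vp}.$$
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that there are finitely many $c_i$, all
positive. Choose $\tau\in(0,1)$ with $\gamma q\tau>\nu$ and $r\tau>p_+$. Put
$$\vec v:=\vp/(q\tau),\qquad F:=\sum_ic_i^qh_i^q,\qquad
U:=\sum_ic_i^q\chi_{B_i},\qquad W:=M(U^\tau).$$
Since $q\le1$, it suffices to show that
$\|F^\tau\|_{\vec v}\ls\|U^\tau\|_{\vec v}$. Take $w\ge0$ with
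$\|w\|_{\vec v'}\le1$, and put $\mu:=(r/q)'$ and
$\widetilde w:=[M(w^\mu)]^{1/\mu}$. Every entry of $\vec v'$ lies in
$(\mu,\infty)$, so (F2) gives $\|\widetilde w\|_{\vec v'}\ls1$ and
$\|W\|_{\vec v}\ls\|U^\tau\|_{\vec v}$.

Fix $i$, write $B:=B_i$, and let $\Gamma_1:=2B$ and
$\Gamma_j:=2^jB\setminus2^{j-1}B$ for $j\ge2$. On $\Gamma_j$ we have
$W\ge2^{-j\nu}|B|^{-1}\int_BU^\tau$. Jensen's inequality for the convex,
decreasing function $t^{1-1/\tau}$, and H\"older's inequality, give
$$\sup_{\Gamma_j}W^{1-1/\tau}\le\frac{2^{j\nu(1/\tau-1)}}{|B|}\int_BU^{\tau-1},
\qquad
\int_{\Gamma_j}h_i^qw\ls2^{j(\nu-\gamma q)}|B|\inf_B\widetilde w.$$
Multiply these bounds and sum over $j$, using $\nu/\tau<\gamma q$. This gives
$\int h_i^qW^{1-1/\tau}w\ls\int_{B_i}U^{\tau-1}\widetilde w$, and hence
$\int FW^{1-1/\tau}w\ls\int U^\tau\widetilde w$. Now
$F^\tau\le W+FW^{1-1/\tau}$, because $F^{\tau-1}\le W^{1-1/\tau}$ wherever
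$F^\tau>W$. Therefore
$$\int F^\tau w\ls\int Ww+\int U^\tau\widetilde w\ls\|U^\tau\|_{\vec v},$$
and (F1) completes the proof.
\end{proof}

\begin{lemma}\label{tail}
Let $b$ be supported in $B=B(z,\rho)$, have $s_0$ vanishing moments, and
satisfy $\|b\|_{L^1}\le|B|$. If $\varphi\in\cs_N$, $x\notin2B$,
$\delta:=\na{x-z}$ and $\na{x-y}<t$, then
$$|b*\varphi^{(t)}(y)|\ls(\rho/\delta)^\gamma\,(\delta/t)^\gamma
(1+\delta/t)^{-N}.$$
\end{lemma}

\begin{proof}
For $\xi\in B$ we have $t+\na{y-\xi}\ge\delta/2$. Hence
$|(\partial^\alpha\varphi)(t^{-\va}(y-\xi))|\ls(1+\delta/t)^{-N}$ for
$|\alpha|\le N$. The case $\alpha=0$ gives the bound
$(\rho/t)^\nu(1+\delta/t)^{-N}$, which suffices if $t\le\rho$. If $t>\rho$,
subtract from $\xi\mapsto\varphi(t^{-\va}(y-\xi))$ its Taylor polynomial of
degree $s_0$ at $z$. Since $B$ is convex and $s_0+1\le N$, this gains the
factor $(\rho/t)^{(s_0+1)a_-}$.
\end{proof}

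We can now prove the atomic characterization.

\begin{theorem}\label{atomic}
Let $\va\in[1,\infty)^n$, $\vp\in(0,\infty)^n$, $r\in(\max\{p_+,1\},\infty]$,
$s\ge s_0$ and $N>\nu/q+a_-$. Then $\vh=\vah$, and the two quasi-norms are
equivalent.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition.} Choose $\varphi\in C_c^\infty(B(0,1/2))$ with
$\int\varphi=1$ and $\int\varphi(x)x^\alpha\,dx=0$ for $1\le|\alpha|\le\ell$.
A non-negative bump times a suitable polynomial will do, since the Gram matrix
of the monomials with respect to the bump is invertible. Given $f\in\vh$, put
$$\psi:=\varphi-\varphi_1,\qquad u_j:=f*(\varphi+\varphi_1)_j,\qquad
P_j:=f*(\varphi*\varphi)_j.$$
Then $\psi_j*u_j=P_j-P_{j+1}$. By \eqref{aperture}, both $u_j$ and $P_j$ satisfy
the bound in \eqref{data} with $G:=CM_Nf$. Moreover, $P_j\to f$ in $\cs'(\rn)$
as $j\to-\infty$, and $P_j\to0$ uniformly as $j\to\infty$ by \eqref{sup}. So
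\eqref{data} holds, and Lemmas~\ref{cut} and~\ref{size} give
$\|f\|_{\vah}\ls\|f\|_{\vh}$.

\emph{Step 2: reconstruction.} We may assume that $r<\infty$, because a
$(\vp,\infty,s)$-atom is an atom for every finite $r$. Let
$f=\sum_i\lambda_i\at_i$ with $\at_i$ an atom on $B_i$, and put
$b_i:=\|\chi_{B_i}\|_{\vp}\,\at_i$. By \eqref{hl}, $M_Nb_i\ls Mb_i$, so
$\|M_Nb_i\|_{L^r}\ls|B_i|^{1/r}$. Together with Lemma~\ref{tail}, this shows
that a fixed multiple of $M_Nb_i$ is adapted to $B_i$. Convergence in
$\cs'(\rn)$ implies
$$M_Nf\le\sum_i\frac{|\lambda_i|}{\|\chi_{B_i}\|_{\vp}}M_Nb_i,$$
and Lemma~\ref{sum} gives $\|f\|_{\vh}\ls\|f\|_{\vah}$.
\end{proof}

\begin{remark}\label{endpoint}
One cannot take $\tau=1$ in the proof of Lemma~\ref{sum}. If
$\widetilde p_-\le1$, then $(\vp/q)'$ has an infinite entry, and $M$ may be
unbounded on the corresponding space. For example, let $\va=(1,1)$ and
$v\in(1,\infty)$. The indicator $h$ of
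$\bigcup_{k=1}^K[k,k+1)\times[2^{-k},2^{1-k})$ has norm $1$ in
$L^{(v,\infty)}(\mathbb R^2)$, while $Mh\gtrsim1$ on
$[1,K+1)\times[0,2^{-K}]$. The proof of \cite[Lemma 3.14]{HLYY} appeals to this
endpoint bound, and the later article \cite{HLYY2} works with a summation
exponent smaller than $q$. Theorem~\ref{atomic} confirms the statement with $q$
itself.
\end{remark}

\section{Littlewood--Paley function characterizations of $\vh$}\label{s4}

Let $\phi\in\cs(\rn)$ satisfy $\int\phi=0$, and assume that for each $\xi\ne0$
there is a $j\in\zz$ with $\widehat\phi(2^{j\va}\xi)\ne0$. For $f\in\cs'(\rn)$,
write $v_j:=f*\phi_j$ and define
\begin{gather*}
g(f):=\Big(\sum_{j\in\zz}|v_j|^2\Big)^{1/2},\qquad
S(f)(x):=\Big(\sum_{j\in\zz}2^{-j\nu}\int_{B(x,2^j)}|v_j|^2\Big)^{1/2},\\
g_\lambda^*(f)(x):=\Big(\sum_{j\in\zz}2^{-j\nu}\int_\rn
\frac{|v_j(y)|^2\,dy}{(1+2^{-j}\na{x-y})^{\lambda\nu}}\Big)^{1/2}.
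\end{gather*}
Let $\cs_0'(\rn)$ consist of those $f$ for which $f*\varphi_j\to0$ in
$\cs'(\rn)$ as $j\to\infty$, for every $\varphi\in\cs(\rn)$.

\begin{theorem}\label{lp}
Let $\lambda>2/\min\{\widetilde p_-,2\}$, and let $\mathcal G$ be any one of
$S$, $g$ and $g_\lambda^*$. A tempered distribution $f$ lies in $\vh$ exactly
when $f\in\cs_0'(\rn)$ and $\mathcal G(f)\in L^{\vp}(\rn)$. In that case
$\|f\|_{\vh}\sim\|\mathcal G(f)\|_{\vp}$.
\end{theorem}

\begin{remark}
This contains \cite[Theorems 4.1--4.3]{HLYY}, where $\phi$ satisfies stronger
conditions and $\lambda>1+2/\min\{\widetilde p_-,2\}$. We claim no novelty for
the wider range of $\lambda$; for later results in a more general framework,
see \cite{LYY}.
\end{remark}

By compactness, there is a non-negative
$\omega_0\in C_c^\infty(\{\widehat\phi\ne0\})$ such that
$\sum_j\omega_0(2^{j\va}\xi)>0$ for all $\xi\ne0$. Let $\omega$ be $\omega_0$
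divided by this sum. Define $\kappa,\Theta\in\cs(\rn)$ by
$\widehat\kappa:=\omega/\widehat\phi$ and
$\widehat\Theta:=1-\sum_{j<0}\omega(2^{j\va}\cdot)$. Then $\widehat\Theta$ has
compact support, $\int\Theta=1$, and
\begin{equation}\label{repro}
\kappa_j*v_j=f*\Theta_j-f*\Theta_{j+1}.
\end{equation}
For $\zeta=(y,j)$ and $\zeta'=(z,i)$ in $\rn\times\zz$ with $i\le j$, put
$V(\zeta):=|v_j(y)|$ and
$$D(\zeta,\zeta'):=2^{j-i}(1+2^{-j}\na{y-z}),\qquad
R_{e,L}(\zeta):=2^{-j\nu}\sum_{i\le j}\int_\rn
\frac{|v_i(z)|^e\,dz}{D(\zeta,(z,i))^L}.$$
Since $D(\zeta,\zeta'')\le D(\zeta,\zeta')D(\zeta',\zeta'')$, we have
\begin{equation}\label{slow}
R_{e,L}(\zeta')\le2^{(j-i)\nu}D(\zeta,\zeta')^LR_{e,L}(\zeta)
\le D(\zeta,\zeta')^{L+\nu}R_{e,L}(\zeta).
\end{equation}
The following lemma, including the two-stage treatment of finiteness, follows
\cite{ST,Ry,Ul}.

\begin{lemma}\label{mean}
If $e>0$ and $L>\nu$, then $V^e\ls R_{e,L}$, with a constant independent of
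$f\in\cs'(\rn)$.
\end{lemma}

\begin{proof}
By \eqref{repro}, $v_j=\Theta_j*v_j+\sum_{i<j}(\phi_j*\kappa_i)*v_i$ pointwise.
Since $\widehat\kappa$ vanishes near the origin, every Schwartz seminorm of
$\phi*\kappa_{i-j}$ is $O(2^{(i-j)L})$, for every $L$. Hence $V\le C_LR_{1,L}$
for every $L$. The case $e\ge1$ follows by H\"older's inequality.

Let $e<1$ and $K\ge K_0:=(L+\nu)/e$. Put
$T_K(\zeta):=\sup_{\zeta'}V(\zeta')D(\zeta,\zeta')^{-K}$, so that $V\le T_K$ and
$T_K(\zeta')\le D(\zeta,\zeta')^KT_K(\zeta)$. By \eqref{slow},
$$V(\zeta')\le C_KR_{1,L+K(1-e)}(\zeta')
\le C_KT_K(\zeta')^{1-e}R_{e,L}(\zeta')
\le C_KD(\zeta,\zeta')^KT_K(\zeta)^{1-e}R_{e,L}(\zeta).$$
Consequently,
\begin{equation}\label{absorb}
V(\zeta)^e\le T_K(\zeta)^e\le C_KR_{e,L}(\zeta)\quad\text{if}\quad
T_K(\zeta)<\infty.
\end{equation}
Because $f$ is tempered, $T_K$ is finite everywhere for some $K$ depending on
$f$. So $V^e\le C_fR_{e,L}$ everywhere, and \eqref{slow} gives
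$T_{K_0}^e\le C_fR_{e,L}$. Thus \eqref{absorb} applies with $K=K_0$ wherever
$R_{e,L}$ is finite.
\end{proof}

Put $\beta:=\lambda\nu/2$, and define the Peetre maximal functions
$$v_j^*(x):=\sup_y\frac{|v_j(y)|}{(1+2^{-j}\na{x-y})^\beta},\qquad
\mathcal P(f):=\Big(\sum_j(v_j^*)^2\Big)^{1/2}.$$

\begin{lemma}\label{equiv}
For $\lambda$ as in Theorem~\ref{lp} and all $f\in\cs'(\rn)$, the
$L^{\vp}(\rn)$ quasi-norms of $g(f)$, $S(f)$, $g_\lambda^*(f)$ and
$\mathcal P(f)$ are comparable.
\end{lemma}

\begin{proof}
Choose $e$ with $2/\lambda<e<\min\{\widetilde p_-,2\}$, so that
$L:=\beta e>\nu$. Write $R_j:=R_{e,L}(\cdot,j)$ and
$\mathcal R:=(\sum_jR_j^{2/e})^{1/2}$. Lemma~\ref{mean} and the first inequality
in \eqref{slow} give $(v_j^*)^e\ls R_j$. The $j$th term of $g_\lambda^*(f)^2$ is
at most $(v_j^*)^{2-e}R_j$. Hence
$$g(f)\le\mathcal P(f)\ls\mathcal R\quad\text{and}\quad
S(f)\ls g_\lambda^*(f)\ls\mathcal R.$$
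It remains to bound $\|\mathcal R\|_{\vp}$ by $\|(\sum_iw_i^2)^{1/2}\|_{\vp}$,
where either $w_i:=|v_i|$ or
$w_i(z):=(2^{-i\nu}\int_{B(z,2^i)}|v_i|^2)^{1/2}$. For $i\le j$, the weight
$(1+2^{-j}\na{x-\cdot})^{-L}$ varies by a bounded factor on each ball of radius
$2^i$. So Fubini's theorem and H\"older's inequality allow us to replace
$|v_i|$ by $w_i$ in $R_j$, at the cost of a constant. By \eqref{hl},
$$R_j\ls\sum_{i\le j}2^{(i-j)L}M(w_i^e).$$
Now apply Young's inequality in $\ell^{2/e}$, and then (F2) with the exponents
$\vp/e$ and $2/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lp}]
Fix $r\in(\max\{p_+,1\},\infty)$ and $s:=s_0$.

\emph{Necessity.} Let $f\in\vh$. Then $f\in\cs_0'(\rn)$, by \eqref{aperture} and
\eqref{sup}. Decompose $f$ by Theorem~\ref{atomic}, and define $b_i$ as in Step~2
of its proof. A fixed multiple of $g(b_i)$ is adapted to $B_i$. Indeed, the
$L^r$ bound is (F3), and the decay follows by summing the estimate of
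Lemma~\ref{tail} over $t=2^j$, since $0<\gamma<N$. As
$g(f)\le\sum_i|\lambda_i|g(\at_i)$, Lemma~\ref{sum} gives
$\|g(f)\|_{\vp}\ls\|f\|_{\vh}$. Lemma~\ref{equiv} extends this to $S$ and
$g_\lambda^*$.

\emph{Sufficiency.} Let $f\in\cs_0'(\rn)$ and $\mathcal G(f)\in L^{\vp}(\rn)$.
Choose a bump $\Phi\in C_c^\infty(B(0,1))$ so concentrated that
$\widehat\Phi\ne0$ on $\supp\omega$, and put $\psi:=\Delta^{\ell+1}\Phi$.
Define $\pi\in\cs(\rn)$ by $\widehat\pi:=\widehat\kappa/\widehat\psi$, and put
$u_j:=\pi_j*v_j$. By \eqref{repro}, $f=\sum_j\psi_j*u_j$ in $\cs'(\rn)$.
Moreover, $|u_j(y)|\le Cv_j^*(x)$ whenever $\na{x-y}<A2^{j+1}$. So
\eqref{data} holds with $G:=C\mathcal P(f)$, which lies in $L^{\vp}(\rn)$ by
Lemma~\ref{equiv}.

Fix $I=(k,m,l)$ and $J$. Suppose that $\theta_{I,j}(y)\ne0$ for some $j\ge-J$,
and let $j_0$ be the least such $j$. Then $y\in B_I$, and there is an $x$ with
$G(x)\le2^{k+1}$ and $\na{x-y}<A2^{j_0}$. Hence
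$\sum_{j\ge j_0}|u_j(y)|^2\le G(x)^2\le4^{k+1}$. The dual form of (F3) now gives
$$\|b_{I,J}\|_{L^r}\ls\Big\|\Big(\sum_{j\ge-J}|\theta_{I,j}u_j|^2\Big)^{1/2}
\Big\|_{L^r}\le2^{k+1}|B_I|^{1/r}.$$
By Lemma~\ref{cut}, Theorem~\ref{atomic} and Lemma~\ref{equiv}, we conclude that
$f\in\vh$ and $\|f\|_{\vh}\ls\|G\|_{\vp}\sim\|\mathcal G(f)\|_{\vp}$.
\end{proof}

\end{document}
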